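\documentclass[11pt]{article}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\DeclareMathOperator{\Piv}{Piv}
\DeclareMathOperator{\exc}{exc}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\h}{\mathcal{H}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\p}{\mathcal{P}}
\newcommand{\s}{\mathcal{S}}
\newcommand{\En}{\mathcal{E}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\EQ}{\mathbb{E}_{\mathbb{Q}}}
\newcommand{\T}{\mathbf{T}}

\begin{document}

\title{An inverse theorem for the biased edge-isoperimetric inequality,\\ uniform in the bias and the measure}
\author{Claude}
\date{Autonomous unpublished manuscript}
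\maketitle

\begin{abstract}
An increasing family $\F$ with $p$-biased measure $\mu=p^t$ has total influence at least $t\mu/p$. Stability results for this inequality underlie the isoperimetric approach to Erd\H{o}s-Ko-Rado (EKR) type problems. They were known in three separate regimes: when the inequality is almost an equality, when $p=1/2$, and when $t$ is bounded.

We prove a structure theorem that needs none of these restrictions. Suppose that $p$ is bounded away from $1$ and $pI_p[\F]\le (t+M)\mu$, where $M\ge1$. Then, up to an error of measure $\epsilon\mu$, the family $\F$ is generated by at most $(2/p)^w$ sets of size at most $t+w$, where $w=\exp(O(M/\epsilon))$. The number $w$ does not depend on $p$, on $t$ or on the dimension, and its exponential dependence on $M$ is necessary. The theorem contains both the recently proved DNF conjecture of Friedgut and the increasing case of the Keller--Lifshitz structure theorem.

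As an application, we obtain a stability theorem for any family whose measure is within a constant factor of an EKR-type bound, with constants independent of $t$ and $p$. The proof rests on an exact formula for the deficit in the isoperimetric inequality.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Background}

Write $[n]=\{1,\ldots,n\}$. The \emph{$p$-biased measure} $\mu_p$ is the law of the random subset of $[n]$ that contains each element independently with probability $p$. A family $\F\subset\p([n])$ is \emph{increasing} if it contains all supersets of its members. The \emph{umvirate} determined by $U\subset[n]$ is $\s_U=\{B\subset[n]:U\subset B\}$, and the family \emph{generated} by $\h$ is $\bigcup_{U\in\h}\s_U$. We say that $\G$ \emph{$\epsilon$-approximates} $\F$ if $\mu_p(\F\Delta\G)\le\epsilon\mu_p(\F)$. Thus the error is always relative to the measure of $\F$.

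Many theorems descended from that of Erd\H{o}s, Ko and Rado~\cite{EKR} say that an intersection condition forces $\mu_{p_0}(\F)\le p_0^t$. For instance, by the biased form of Wilson's theorem~\cite{Friedgut08,Wilson}, this holds with $p_0=1/(t+1)$ when any two members of $\F$ share at least $t$ elements. Ellis, Keller and Lifshitz~\cite{EKL} showed that such a bound implies its own stability version at smaller biases. Their argument passes through the biased edge-isoperimetric inequality (see~\cite{KK}): every increasing $\F$ satisfies
\begin{equation}\label{eq:iso}
pI_p[\F]\ge\mu_p(\F)\log_p\mu_p(\F),
\end{equation}
where $I_p$ is the total influence. Umvirates attain equality.

For $B\in\F$, let $\Piv(B)=\{x\in B:B\setminus\{x\}\notin\F\}$ be the set of \emph{pivotal} elements of $B$. The mean of $|\Piv(B)|$, for $B\sim\mu_p$ conditioned to lie in $\F$, is $pI_p[\F]/\mu_p(\F)$. We measure the deficit in~\eqref{eq:iso} by the \emph{excess}
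\[
\exc_p(\F):=\frac{pI_p[\F]}{\mu_p(\F)}-\log_p\mu_p(\F).
\]
The reach of the isoperimetric method depends on what is known about families of small excess. The result used in~\cite{EKL} has the following qualitative form.

\begin{theorem}[Ellis-Keller-Lifshitz~\cite{EKL-biased}]\label{thm:EKL}
For all $\eta,\epsilon>0$ there is $c>0$ such that if $p\le1-\eta$ and $\F$ is increasing with $\exc_p(\F)\le c/\ln(1/p)$, then some umvirate $\epsilon$-approximates $\F$.
\end{theorem}

This confines the method to families very close to an umvirate. Two of the problems posed in~\cite{EKL} ask how to treat families of smaller measure, and extremal families of other kinds. For larger excess, the structure is known in two cases. The first is the uniform measure; see also Keevash and Long~\cite{KeevashLong}.

\begin{theorem}[Keller-Lifshitz~\cite{KL}]\label{thm:KL}
If $\exc_{1/2}(\F)\le M$, then $\F$ is $\epsilon$-approximated by a union of $2^{2^{O(M/\epsilon)}}$ subcubes.
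\end{theorem}

The second is the case where the whole of $pI_p[\F]$ is small, and not just the excess. This is the setting of the sharp threshold theorems of Friedgut and Bourgain~\cite{Friedgut99} and of Hatami~\cite{Hatami}. The following statement was conjectured, without a bound, by Friedgut~\cite{Friedgut99}. It was proved in 2026 by Liu and Meng~\cite{LM}, and the optimal bound is due to Filmus and Minzer~\cite{FM}.

\begin{theorem}[Liu-Meng; Filmus-Minzer]\label{thm:FM}
If $p\le1/2$, $K\ge1$ and $\F$ is increasing with $pI_p[\F]\le K$, then $\mu_p(\F\Delta\G)\le\epsilon$ for some $\G$ generated by sets of size at most $\exp(O(K/\epsilon))$.
\end{theorem}

For families of small measure, Keevash, Lifshitz, Long and Minzer~\cite{KLLM} proved that if $pI_p[\F]\le K\mu_p(\F)$, then $\F$ has density at least $e^{-O(K)}$ in some $\s_U$ with $|U|=O(K)$. By~\eqref{eq:iso}, such a $K$ is at least $\log_p\mu_p(\F)$. So bounds in terms of $K$ deteriorate as the measure decreases, even when $\F$ is an umvirate.

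\subsection{Our results}

Our main theorem describes the increasing families of given excess, whatever their measure and however small the bias.

\begin{theorem}\label{thm:main}
For every $\eta\in(0,1/2]$ there is $C=C(\eta)$ with the following property. Let $0<p\le1-\eta$, $M\ge1$ and $0<\epsilon<1$, and put $w=\exp(CM/\epsilon)$. Let $\F\subset\p([n])$ be increasing, with
\[
\mu_p(\F)=p^t\qquad\text{and}\qquad\exc_p(\F)\le M.
\]
Then $\F$ is $\epsilon$-approximated by a family generated by at most $(2/p)^w$ sets, each of size at most $t+w$.
\end{theorem}

Here $t\ge0$ is an arbitrary real number. Conversely, a family of measure $p^t$ generated by sets of size at most $t+w$ has excess at most $w$, since $\Piv(B)$ lies in every generator contained in $B$. Up to approximation, therefore, \emph{an increasing family has bounded excess if and only if it is generated by sets of size $\log_p\mu_p(\F)+O(1)$}. The exponential dependence on $M$ is necessary for every $p\le1/2$ and for arbitrarily large $t$ (Proposition~\ref{prop:sharp}).

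If we only wish to cover $\F$ efficiently, much smaller sets suffice.

\begin{theorem}\label{thm:cover}
Under the hypotheses of Theorem~\ref{thm:main}, there is a family $\h$ of sets of size at most $t+CM/\epsilon$ with
\[
\sum_{U\in\h}p^{|U|}\le\exp(CM/\epsilon)\,\mu_p(\F),
\]
such that every $B\in\F$, outside a subfamily of measure at most $\epsilon\mu_p(\F)$, contains some $U\in\h$ with $|U\setminus\Piv(B)|\le CM/\epsilon$.
\end{theorem}

In particular, $\F$ has density at least $e^{-O(M)}$ in some $\s_U$ with $|U|\le t+O(M)$.

We apply these theorems to EKR-type problems. As in~\cite{EKL}, the intersection condition is used only through the bound it gives at one bias $p_0$. The family is now allowed to have any fixed fraction of the maximum measure.

\begin{theorem}\label{thm:EKR}
For all $\eta\in(0,1/2]$ and $\delta,\epsilon,\gamma\in(0,1)$ there is $r=r(\eta,\delta,\epsilon,\gamma)$ with the following property. Let $t\ge0$ and $0<(1+\eta)p\le p_0\le1-\eta$. Let $\F\subset\p([n])$ be increasing, with
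\[
\mu_{p_0}(\F)\le p_0^t\qquad\text{and}\qquad\mu_p(\F)\ge\delta p^t.
\]
\begin{enumerate}
\item For every $q\in[p,p_0]$ outside a set $E$ with $\int_E dq/q\le\gamma$, the family $\F$ is $\epsilon$-approximated, with respect to $\mu_q$, by a family generated by at most $q^{-r}$ sets with sizes in $[t-r,t+r]$.
\item There are at most $p^{-r}$ sets $U$, with sizes in $[t-r,t+r]$, such that the families $\{B:|U\setminus B|\le r\}$ cover all of $\F$ except for a subfamily of $\mu_p$-measure at most $\epsilon\mu_p(\F)$.
\end{enumerate}
\end{theorem}

The point is that $r$ depends on neither $t$ nor $p$. Both kinds of uniformity are needed for $t$-intersecting families with $t$ large, where $p_0=1/(t+1)$. Theorem~\ref{thm:EKR} is a structural statement: it does not identify extremal families, and it does not settle the exact conjectures of~\cite{EKL} or the Erd\H{o}s matching conjecture.

\subsection{Our methods}

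Fourier methods lose a factor exponential in the degree, and the families considered here can have degree about $t$. Our aim is to set aside a `core' of about $t$ elements, outside of which the degree is $O(M)$. There need not be a fixed core, or even a bounded list of them, so the core must depend on the input.

\subsubsection*{A formula for the excess}
Choose $B$ at random from $\F$, and add random elements until we reach a set $\Omega$ of density $s$. Proposition~\ref{prop:deficit} writes the excess exactly as an integral, over $s$, of the uncertainty in $\Piv(B)$ given $\Omega$. It follows that when $s$ is a few times $p$, the set $\Omega$ determines $\Piv(B)$ up to $O(M)$ elements. The same computation shows that the conditional probabilities of being pivotal vary slowly with $\Omega$.

\subsubsection*{A random core}
We sample a core from these conditional probabilities, smoothed by a trigonometric function. This writes the indicator of $\F$ as a sum of squares $\sum_T\Psi_T^2$, in which $\Psi_T$ has average degree $O(M)$ in the coordinates outside $T$. The formula and this decomposition are the main new ingredients.

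\subsubsection*{Passing to generators}
We use the Fourier coefficients of the $\Psi_T$ to choose a random family of sets, and show that membership of $\F$ is nearly decided by the chosen sets that lie in $\Omega$. This uses a fourth-moment inequality modelled on those of Bourgain~\cite{Friedgut99} and of~\cite{KLLM}. The resulting approximation is made increasing by randomised shifting. We claim no novelty for that step, which is the one taken in the proof of Friedgut's conjecture~\cite{FM,LM}, but we include a proof. Finally we reduce the number of generators, adapting an idea of Lovett, Wu and Zhang~\cite{LWZ}.

\subsection*{Organization of the paper}
Section~\ref{sec:tools} contains notation and tools. Theorems~\ref{thm:main} and~\ref{thm:cover} are proved in Section~\ref{sec:main}, and Theorem~\ref{thm:EKR} in Section~\ref{sec:EKR}. Section~\ref{sec:compare} discusses earlier results and sharpness, and Section~\ref{sec:open} lists some open problems.

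\section{Definitions and tools}\label{sec:tools}

\subsection{Definitions and notation}

We write $B-x$ for $B\setminus\{x\}$ and $B+x$ for $B\cup\{x\}$. The total influence is $I_p[\F]=\sum_x\Pr[1_\F(B+x)\ne1_\F(B-x)]$, where $B\sim\mu_p$. The letter $C$ denotes constants, greater than $1$, that depend only on $\eta$; its value may change from line to line.

Let $z_1,\ldots,z_N$ be independent bits with means $q_i\in(0,1)$. For $S\subset[N]$ put $\chi_S=\prod_{i\in S}(z_i-q_i)$ and $q^S=\prod_{i\in S}q_i$. Every real function of $z$ has an orthogonal expansion $g=\sum_Sc_S\chi_S$. We write $\|g\|^2=\E g^2$, and $g^{\le d}$ for the sum of the terms with $|S|\le d$. Let $\partial_ig=g|_{z_i=1}-g|_{z_i=0}$, and define the \emph{energy}
\[
\En(g)=\sum_iq_i(1-q_i)\|\partial_ig\|^2=\sum_S|S|\,\|c_S\chi_S\|^2.
\]

\subsection{Background and tools}

\subsubsection*{Standard facts}
Russo's lemma~\cite{Russo} states that $\frac{d}{dq}\mu_q(\F)=I_q[\F]$ for increasing $\F$. Hence
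\begin{equation}\label{eq:russo}
\frac{d}{dq}\log_q\mu_q(\F)=-\frac{\exc_q(\F)}{q\ln(1/q)}\le0.
\end{equation}
From the orthogonal expansion and from the martingale decomposition, respectively, we have
\begin{gather}
\|g-g^{\le d}\|^2\le\En(g)/d,\label{eq:tail}\\
\Cov(g,h)=\sum_iq_i(1-q_i)\,\E\big[\E[\partial_ig\mid z_1,\ldots,z_{i-1}]\cdot\E[\partial_ih\mid z_1,\ldots,z_{i-1}]\big].\label{eq:cov}
\end{gather}
We also use the logarithmic Sobolev inequality for biased bits~\cite{DSC}:
\begin{equation}\label{eq:LSI}
\E\left[g^2\ln\frac{g^2}{\|g\|^2}\right]\le\max_i\frac{\ln(1-q_i)-\ln q_i}{1-2q_i}\cdot\En(g),
\end{equation}
where the quotient is read as $2$ when $q_i=1/2$.

\subsubsection*{A fourth-moment inequality}
For $P=\sum_Sc_S\chi_S$, define the non-negative function
\[
X[P](z)=\sum_Sc_S^2\prod_{i\in S}(z_i+q_i).
\]
The next lemma says that $P$ is rarely large where $X[P]$ is small.

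\begin{lemma}\label{lem:fourth}
If $P$ has degree at most $d$, then $\E\big[P^4/X[P]\big]\le19^d\sum_Sc_S^2q^S$, where $0/0=0$.
\end{lemma}

\begin{proof}
Start with one bit $z$ of mean $q$, and put $\chi=z-q$. For vectors $a,b$ in a Euclidean space, expand and use $4|\chi|^3|a||b|^3\le2\chi^2|a|^2|b|^2+2\chi^4|b|^4$ to get
\[
|a+\chi b|^4\le|a|^2\big(|a|^2+4\chi\langle a,b\rangle+8\chi^2|b|^2\big)+3\chi^4|b|^4.
\]
The first summand is non-negative, and its mean is at most $(|a|^2+4q|b|^2)^2$. Also $\E[\chi^4/(z+q)]\le q(1-q)^4+q^3(1-q)\le q$. So for all $x,y>0$,
\begin{equation}\label{eq:onebit}
\E\frac{|a+\chi b|^4}{x+(z+q)y}\le\frac{(|a|^2+4q|b|^2)^2}{x+qy}+3q\frac{|b|^4}{y}.
\end{equation}

We claim that for all vectors $v_S$ and positive numbers $x_S$,
\[
\E\frac{|\sum_Sv_S\chi_S|^4}{\sum_Sx_S\prod_{i\in S}(z_i+q_i)}\le\sum_{V\subset[N]}3^{|V|}q^V\,\frac{\big(\sum_{S\supset V}4^{|S\setminus V|}q^{S\setminus V}|v_S|^2\big)^2}{\sum_{S\supset V}q^{S\setminus V}x_S}.
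\]
This is trivial for $N=0$. For $N\ge1$, apply~\eqref{eq:onebit} to $z_N$. Both resulting terms have the same form as the left-hand side, in $N-1$ bits. The first has vectors $(v_S,2\sqrt{q_N}\,v_{S+N})$ and numbers $x_S+q_Nx_{S+N}$; by induction it contributes the terms with $N\notin V$. The second has vectors $v_{S+N}$ and numbers $x_{S+N}$, and contributes the terms with $N\in V$. This proves the claim.

Now take $v_S=c_S$ and let $x_S$ decrease to $c_S^2$. The right-hand side is at most
\[
\sum_V3^{|V|}16^{d-|V|}\sum_{S\supset V}c_S^2q^S\le19^d\sum_Sc_S^2q^S.\qedhere
\]
\end{proof}

\subsubsection*{Randomised shifting}

\begin{lemma}\label{lem:shift}
Let $f,h:\p([n])\to\{0,1\}$, with $f$ increasing. Let $J:\p([n])\to\p([n])$ preserve inclusion, and suppose that $h(B)=h(B-y)$ whenever $y\in B\setminus J(B)$. Then there are increasing Boolean functions $g_R$, one for each $R\subset[n]$, such that:
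\begin{enumerate}
\item[(a)] $\E_{R\sim\mu_p}\,\mu_p(g_R\ne f)\le\mu_p(h\ne f)$;
\item[(b)] every minimal set $S$ with $g_R(S)=1$ satisfies $S\subset J(S\cup R)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $h_0=h$. For $x=1,\ldots,n$, obtain $h_x$ from $h_{x-1}$ as follows. On each pair $(B-x,B+x)$, replace the values $(v_0,v_1)$ by $(\min(v_0,v_1),v_1)$ if $x\in R$, and by $(v_0,\max(v_0,v_1))$ if $x\notin R$. Let $g_R=h_n$. Step $x$ makes the function increasing in direction $x$. Both rules are order-preserving, so the function stays increasing in the earlier directions. Thus $g_R$ is increasing.

Only pairs with values $(1,0)$ are altered. Given the earlier steps, such a pair becomes $(0,0)$ with probability $p$, and $(1,1)$ otherwise. If $f$ is constant on the pair, the expected $\mu_p$-measure of the disagreement is unchanged. If not, $f$ has values $(0,1)$, and both old values were wrong. This proves (a).

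For (b), we show by induction on $x$ that $h_x(B)=h_x(B-y)$ whenever $y\in B\setminus J(B\cup(R\cap[x]))$. If $y=x$, then the pair was already constant, and is not altered. If $y\ne x$, then $h_x(B)$ is computed from values $h_{x-1}(B')$ with $y\in B'\subset B\cup(R\cap\{x\})$. The value $h_x(B-y)$ is computed by the same rule from the values $h_{x-1}(B'-y)$. These agree by induction.
\end{proof}

\section{The main structure theorem}\label{sec:main}

Throughout this section, $\F,p,t,M$ are as in Theorem~\ref{thm:main}. We write $f=1_\F$ and $\mu=\mu_p(\F)=p^t$. Let $p_j=1-(1-p)^j$ be the density of a union of $j$ independent $\mu_p$-random sets. For $1\le j\le4$ we have
\begin{equation}\label{eq:pj}
p_5\le5p,\qquad1-p_5\ge\eta^5,\qquad p_{j+1}/p_j\ge1+\eta^4/4,\qquad\log_{p_5}p\le C.
\end{equation}
For the last inequality, note that $p_5\le\sqrt p$ when $p\le1/25$, and that $\ln(1/p_5)\ge\eta^5$ always. We also use $\ln(1/p)\ge\eta$ without comment.

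\subsection{An exact formula for the excess}\label{sec:formula}

Let $\xi_1,\ldots,\xi_n$ be independent and uniform in $[0,1]$. Put $\Omega_s=\{x:\xi_x\le s\}$ and $B=\Omega_p$. Here and below, $\Pr$ and $\E$ are unconditioned, while $\Q$ and $\EQ$ are conditioned on the event $B\in\F$. For $p\le s\le1$ let
\[
u_s(\Omega)=\Pr[B\in\F\mid\Omega_s=\Omega].
\]
This is the probability that a $(p/s)$-random subset of $\Omega$ lies in $\F$, and it is positive exactly when $\Omega\in\F$. For such $\Omega$ define
\[
a_{s,x}(\Omega)=\Q[x\in\Piv(B)\mid\Omega_s=\Omega]=1-\frac{u_s(\Omega-x)}{u_s(\Omega)}.
\]
This vanishes for $x\notin\Omega$. For $\Omega\notin\F$ set $a_{s,x}(\Omega)=0$. We abbreviate $a_{s,x}(\Omega_s)$ to $a_x$. Note that $\EQ\sum_xa_x=\EQ|\Piv(B)|=t+\exc_p(\F)$ for every $s$. With $0\ln(1/0)=0$, define
\begin{align*}
L(s)&=\EQ\sum_x(1-a_x)\ln\frac1{1-a_x},\qquad\qquad V(s)=\EQ\sum_xa_x(1-a_x),\\
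D(s)&=\EQ\sum_{y\in\Omega_s}(1-a_y)\sum_x\big(a_x-a_{s,x}(\Omega_s-y)\big)^2.
\end{align*}

The next proposition holds for every non-empty increasing family and every $p\in(0,1)$. In particular, it reproves~\eqref{eq:iso}. Following an entropy along a process that gradually reveals the input is a familiar device; see for example~\cite{EG}.

\begin{proposition}\label{prop:deficit}
We have
\begin{equation}\label{eq:deficit}
\exc_p(\F)\,\ln\frac1p=\int_p^1L(s)\,\frac{ds}{s}.
\end{equation}
Moreover, $L$ is non-decreasing, and for $p<s<1$,
\begin{equation}\label{eq:LVD}
V(s)\le L(s)\le\exc_p(\F)\log_sp\qquad\text{and}\qquad sV'(s)=D(s).
\end{equation}
\end{proposition}

\begin{proof}
For a function $h$ on $\F$, put
\[
\mathcal Lh(\Omega)=\sum_{y\in\Omega}(1-a_{s,y}(\Omega))\big(h(\Omega-y)-h(\Omega)\big).
\]
The terms with $\Omega-y\notin\F$ have coefficient zero and are omitted. Under $\Q$, as $s$ increases beyond $p$, each absent element joins $\Omega_s$ at rate $1/(1-s)$. Since $\Q[\Omega_s=\Omega]=\mu_s(\Omega)u_s(\Omega)/\mu$, for $y\in\Omega\in\F$ we have
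\[
\frac{\Q[\Omega_s=\Omega-y]}{1-s}=\frac{1-a_{s,y}(\Omega)}{s}\,\Q[\Omega_s=\Omega].
\]
Consequently, for any functions $h_s$ on $\F$ that are differentiable in $s$,
\begin{equation}\label{eq:generator}
s\frac{d}{ds}\EQ h_s(\Omega_s)=\EQ\left[\Big(s\frac{\partial h_s}{\partial s}-\mathcal Lh_s\Big)(\Omega_s)\right].
\end{equation}

Let $g_s(\Omega)$ be the mean of a function $g$ on a $(p/s)$-random subset of $\Omega$. This is multilinear in the inclusion probabilities, so
\[
s\frac{\partial g_s}{\partial s}(\Omega)=\sum_{y\in\Omega}\big(g_s(\Omega-y)-g_s(\Omega)\big).
\]
Both $u_s$ and $u_sa_{s,x}$ are of this form. It follows that
\[
s\frac{\partial}{\partial s}\ln u_s=-\sum_ya_{s,y}\qquad\text{and}\qquad s\frac{\partial}{\partial s}a_{s,x}=\mathcal La_{s,x}.
\]
Take $h_s=\ln u_s$ in~\eqref{eq:generator}. As $\mathcal L\ln u_s=\sum_y(1-a_{s,y})\ln(1-a_{s,y})$, we obtain
\begin{equation}\label{eq:entropy}
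s\frac{d}{ds}\EQ\ln u_s(\Omega_s)=L(s)-t-\exc_p(\F).
\end{equation}
The quantity $\EQ\ln u_s(\Omega_s)$ equals $0$ at $s=p$ and $t\ln p$ at $s=1$. Integrating gives~\eqref{eq:deficit}.

Next take $h_s=a_{s,x}^2$, and use the identity
\[
2h\mathcal Lh-\mathcal L(h^2)=-\sum_{y\in\Omega}(1-a_{s,y})\big(h(\Omega-y)-h(\Omega)\big)^2.
\]
Summing over $x$, and recalling that $\EQ\sum_xa_x$ is constant, gives $sV'(s)=D(s)$.

For $s<s'$, the sequence $B,\Omega_s,\Omega_{s'}$ is a Markov chain under $\Q$. Thus $a_{s',x}(\Omega_{s'})=\EQ[a_{s,x}(\Omega_s)\mid\Omega_{s'}]$. The function $(1-a)\ln\frac1{1-a}$ is concave, so $L$ is non-decreasing by Jensen's inequality. Now~\eqref{eq:deficit} gives $L(s)\ln(1/s)\le\exc_p(\F)\ln(1/p)$. Finally, $V\le L$ because $\ln\frac1{1-a}\ge a$.
\end{proof}

\subsection{A random core}\label{sec:core}

By~\eqref{eq:pj} and~\eqref{eq:LVD}, we have $V(s)\le L(s)\le CM$ for $s\le p_5$, and $\int_{p_2}^{p_3}D(s)\,ds/s\le CM$. We can therefore fix $s\in[p_2,p_3]$ such that
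\[
V(s)+D(s)\le CM.
\]
Put $\theta=p/s$, so that $1/3\le\theta\le1/(1+\eta)$. We realise the pair $(\Omega_s,\Omega_p)$ as $(\Omega,B)$, where
\[
\Omega\sim\mu_s\text{ and }Y\sim\mu_\theta\text{ are independent, and }B=\Omega\cap Y.
\]
Each $x\in[n]$ thus carries two independent bits, its \emph{$\Omega$-bit} and its \emph{$Y$-bit}. For $T\subset[n]$ define
\[
\psi_T(\Omega)=\prod_{x\in T}\sin\frac{\pi a_x}{2}\prod_{x\notin T}\cos\frac{\pi a_x}{2},\qquad\Psi_T(\Omega,Y)=f(B)\,\psi_T(\Omega).
\]
Then $\sum_T\psi_T^2=1$, and $\psi_T(\Omega)=0$ unless $T\subset\Omega$. The \emph{core} $\T$ is the random set which, given $(\Omega,Y)$, equals $T$ with probability $\psi_T(\Omega)^2$. For any function $\varphi$,
\begin{equation}\label{eq:Q}
\mu\,\EQ\varphi(\Omega,Y,\T)=\sum_T\E\big[\Psi_T^2\,\varphi(\Omega,Y,T)\big].
\end{equation}

For $b\subset T$, the event $\{T\subset\Omega,\ Y\cap T=b\}$ has probability
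\[
m(T,b)=s^{|T|}\theta^{|b|}(1-\theta)^{|T\setminus b|}.
\]
Let $\Psi_{T,b}$ be the restriction of $\Psi_T$ to this event. It is a function of the bits carried by $[n]\setminus T$, and $\sum_{T,b}m(T,b)\|\Psi_{T,b}\|^2=\mu$.

\begin{lemma}\label{lem:core}
The following hold.
\begin{enumerate}
\item[(a)] $\EQ|\T\Delta\Piv(B)|\le CM$.
\item[(b)] $\EQ\ln(1/\psi_\T(\Omega))\le CM$.
\item[(c)] $\sum_{T,b}m(T,b)\,\En(\Psi_{T,b})\le CM\mu$.
\item[(d)] $\EQ\big||\T|-t\big|\le CM$ and $\EQ\big||\Piv(B)|-t\big|\le CM$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $\sigma_x=\sin(\pi a_x/2)\le\pi a_x/2$ and $\kappa_x=\cos(\pi a_x/2)\le\pi(1-a_x)/2$.

\smallskip\noindent(a) Given $\Omega$, the sets $\T$ and $B$ are independent under $\Q$. So the conditional probability that $x\in\T\Delta\Piv(B)$ is $\sigma_x^2(1-a_x)+\kappa_x^2a_x\le\pi a_x(1-a_x)$. Sum over $x$ and use $V(s)\le CM$.

\smallskip\noindent(b) By Jensen's inequality,
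\[
\sum_T\psi_T^2\ln\frac1{\psi_T}\le\ln\sum_T\psi_T=\frac12\sum_x\ln(1+2\sigma_x\kappa_x)\le\frac{\pi^2}{4}\sum_xa_x(1-a_x).
\]

\smallskip\noindent(c) For a bit of mean $q$ we have $q(1-q)\|\partial_ig\|^2\le\E[z_i(\partial_ig)^2]$. Hence the $Y$-bit of $y$ contributes at most $\mu\,\Q[y\in\Piv(B)\setminus\T]$ to the sum. For the $\Omega$-bit of $y$, when $y\in\Omega$, we have
\[
\Psi_T(\Omega,Y)-\Psi_T(\Omega-y,Y)=\big(f(B)-f(B-y)\big)\psi_T(\Omega)+f(B-y)\big(\psi_T(\Omega)-\psi_T(\Omega-y)\big).
\]
The two summands are never both non-zero. The first again contributes at most $\mu\,\Q[y\in\Piv(B)\setminus\T]$. For the second, put $a'_x=a_{s,x}(\Omega-y)$. The addition formula for the cosine gives
\[
\sum_T\big(\psi_T(\Omega)-\psi_T(\Omega-y)\big)^2=2-2\prod_x\cos\frac{\pi(a_x-a'_x)}{2}\le\frac{\pi^2}{4}\sum_x(a_x-a'_x)^2.
\]
Moreover, $\E[f(B-y)\mid\Omega]=u_s(\Omega)(1-a_y)$. Summing over $y$, the total is at most
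\[
2\mu\,\EQ|\Piv(B)\setminus\T|+\frac{\pi^2}{4}\mu D(s)\le CM\mu.
\]

\smallskip\noindent(d) Apply~\eqref{eq:LSI} to each $\Psi_{T,b}$; for bits of means $s$ and $\theta$, the constant is at most $C\ln(1/p)$. Sum with weights $m(T,b)$, and use~\eqref{eq:Q}, (b) and (c). This gives
\[
\EQ\ln\frac{1}{\|\Psi_{\T,B\cap\T}\|^2}\le CM\ln\frac1p.
\]
Let $B'$ be a $\mu_p$-random subset of $[n]\setminus T$. Then $\|\Psi_{T,b}\|^2\le\Pr[b\cup B'\in\F]$. Since $\F$ is increasing, this probability is at most $\mu/p^{|b|}\le p^{t-|T|}$, and it is also at most $1$. Therefore $\EQ\max(t-|\T|,0)\le CM$. On the other hand, $\EQ|\T|\le t+CM$ by (a). These two bounds give the first assertion, and the second follows from (a).
\end{proof}

\subsection{Approximation by a local function}\label{sec:local}

Let $d\ge M$ be an integer, to be chosen later. Call a pair $(T,b)$ \emph{admissible} if $b\subset T$, $|T|\le t+d$ and $|T\setminus b|\le d$. By Lemma~\ref{lem:core} and Markov's inequality,
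\begin{equation}\label{eq:good}
\Q\big[(\T,B\cap\T)\text{ is admissible and }\psi_\T(\Omega)\ge e^{-d}\big]\ge1-CM/d.
\end{equation}
An \emph{item} is a triple $(T,b,A)$ in which $(T,b)$ is admissible, $A\subset[n]\setminus T$ and $|A|\le d$. Its \emph{support} is $T\cup A$, a set of size at most $t+2d$. Given a set $\I$ of items, let $Z(\Omega)$ be the union of all the supports of its members that are contained in $\Omega$.

\begin{proposition}\label{prop:local}
There is a random set $\I$ of items, independent of $(\Omega,Y,\T)$, with the following properties.
\begin{enumerate}
\item[(a)] $\E\sum_{(T,b,A)\in\I}p^{|T|+|A|}\le C^d\mu$.
\item[(b)] With $\Q$-probability at least $1-CM/d$, we have $(\T,B\cap\T,A)\in\I$ for some $A\subset\Omega$.
\item[(c)] Let $\bar f=\E[f(B)\mid\I,\Omega,B\cap Z(\Omega)]$. Then $\E|f(B)-\bar f|\le CM\mu/d$.
\end{enumerate}
\end{proposition}

\begin{proof}
All sums over $(T,b)$ in this proof are over admissible pairs. Write
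\[
P_{T,b}=\Psi_{T,b}^{\le d}=\sum_Sc_{T,b,S}\,\chi_S.
\]
By~\eqref{eq:tail} and Lemma~\ref{lem:core}(c),
\begin{equation}\label{eq:trunc}
\sum_{T,b}m(T,b)\|\Psi_{T,b}-P_{T,b}\|^2\le CM\mu/d.
\end{equation}
For a set $S$ of bits, let $\overline S$ be the set of elements carrying a bit of $S$, and let $S_\Omega$ be the set of elements whose $\Omega$-bit is in $S$. The numbers $1-s$, $\theta$ and $1-\theta$ are at least $1/C$, so $s^{|S_\Omega|}\le C^d\|\chi_S\|^2$ for $|S|\le d$. Hence
\begin{equation}\label{eq:N}
N:=\sum_{T,b}m(T,b)\sum_Sc_{T,b,S}^2\,s^{|S_\Omega|}\le C^d\mu.
\end{equation}
Choose $\lambda=C_1^d$, with $C_1=C_1(\eta)$ so large that $16d^4(38e^2)^dN/\lambda\le\mu/d$. Put each item into $\I$ independently, with probability $1-e^{-\Lambda(T,b,A)}$, where
\[
\Lambda(T,b,A)=\lambda\sum_{S:\ A\subset\overline S}c_{T,b,S}^2\,s^{|S_\Omega\setminus A|}.
\]

\medskip\noindent\textbf{Proof of (a).} We have $p^{|A|}s^{|S_\Omega\setminus A|}\le s^{|S_\Omega|}$, and each $\overline S$ has at most $2^d$ subsets. Also $m(T,b)=p^{|T|}(s/p-1)^{|T\setminus b|}\ge\eta^dp^{|T|}$. So the expectation in (a) is at most $\lambda(2/\eta)^dN\le C^d\mu$.

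\medskip\noindent\textbf{Two covering estimates.} Fix an admissible $(T,b)$, and fix $(\Omega,Y)$ with $T\subset\Omega$. An $\Omega$-bit equal to $0$ has $z_i+q_i=s$, and every bit has $z_i+q_i\le2$. Thus for $|S|\le d$,
\[
s^{|S_\Omega\setminus\Omega|}\ge2^{-d}\prod_{i\in S}(z_i+q_i),
\]
and this remains true if a $Y$-bit is omitted from the product. Keeping only the term $A=\overline S\cap\Omega$ for each $S$, we get $\sum_{A\subset\Omega}\Lambda(T,b,A)\ge\lambda2^{-d}X[P_{T,b}]$. Since $e^{-v}\le1/v$,
\begin{equation}\label{eq:miss1}
\Pr_\I\big[\text{no }A\subset\Omega\text{ has }(T,b,A)\in\I\big]\le\frac{2^d}{\lambda X[P_{T,b}]}.
\end{equation}
Now let $x\in\Omega\setminus T$, and let $\partial_x$ denote the derivative in the $Y$-bit of $x$. If $S$ contains this bit, then $x\in\overline S\cap\Omega$. The same argument therefore gives
\begin{equation}\label{eq:miss2}
\Pr_\I[x\notin Z(\Omega)]\le\frac{2^d}{\lambda X[\partial_xP_{T,b}]}.
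\end{equation}

\medskip\noindent\textbf{Proof of (b).} If $\Psi\ge e^{-d}$ and $P$ is real, then
\[
\Psi^2\le4(\Psi-P)^2+16e^{2d}P^4.
\]
Indeed, the first term suffices when $|P|\le\Psi/2$, and the second suffices otherwise. Consider the event that the conclusion of (b) fails while the event in~\eqref{eq:good} holds. By~\eqref{eq:Q} and~\eqref{eq:miss1}, $\mu$ times its $\Q$-probability is at most
\[
\sum_{T,b}m(T,b)\left(4\|\Psi_{T,b}-P_{T,b}\|^2+\frac{16(2e^2)^d}{\lambda}\,\E\frac{P_{T,b}^4}{X[P_{T,b}]}\right).
\]
By~\eqref{eq:trunc} and Lemma~\ref{lem:fourth}, this is at most $CM\mu/d+16(38e^2)^dN/\lambda\le CM\mu/d$. Together with~\eqref{eq:good}, this proves (b).

\medskip\noindent\textbf{Proof of (c).} Write $Z=Z(\Omega)$. Let $\Sigma$ be the $\sigma$-algebra generated by $\I$, $\Omega$ and $B\cap Z=Y\cap Z$. Given $\Sigma$, the $Y$-bits outside $Z$ are still independent, with mean $\theta$. For $T\subset[n]$ define the event
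\[
E_T=\{T\subset Z,\ (T,Y\cap T)\text{ is admissible},\ \psi_T(\Omega)\ge e^{-d}\}\in\Sigma.
\]
By (b) and~\eqref{eq:good}, the event $E_\T$ has $\Q$-probability at least $1-CM/d$. Since $f$ is Boolean and $\psi_T$ is $\Sigma$-measurable,
\begin{equation}\label{eq:var}
\frac12\,\E|f(B)-\bar f|=\sum_T\E\big[\Psi_T^2(1-\bar f)\big]\le\frac{CM\mu}{d}+\sum_T\E\big[1_{E_T}\Var(\Psi_T\mid\Sigma)\big].
\end{equation}

Condition on an atom of $\Sigma$ inside $E_T$, and abbreviate $\psi=\psi_T(\Omega)$, $\Psi=\Psi_T$ and $P=P_{T,Y\cap T}$. From $\Cov(\Psi,\Psi-P)\le\frac12\Var\Psi+\frac12\E(\Psi-P)^2$ we obtain
\[
\Var\Psi\le\E(\Psi-P)^2+2\Cov(\Psi,P).
\]
Expand the covariance by~\eqref{eq:cov}. Only elements $x\in\Omega\setminus Z$ contribute, and for these $\partial_x\Psi=\psi\,\partial_xf$, where $\partial_xf=f(B+x)-f(B-x)\in\{0,1\}$. For $g\in[0,1]$ and real $k$,
\[
\psi gk\le\frac{\psi^2g}{d}+d^3e^{2d}k^4.
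\]
Here the first term suffices when $k\le\psi/d$; otherwise the second suffices, as $\psi\ge e^{-d}$. Apply this to the two conditional expectations in~\eqref{eq:cov}, and use Jensen's inequality. Still conditionally on the atom, we get
\[
\Cov(\Psi,P)\le\sum_{x\in\Omega\setminus Z}\left(\frac{\theta}{d}\,\psi^2\,\E[\partial_xf]+d^3e^{2d}\,\E(\partial_xP)^4\right).
\]

We now remove the conditioning and sum over $T$, noting that $x\notin Z$ implies $x\notin T$ on $E_T$. The terms $\E(\Psi-P)^2$ total at most $CM\mu/d$, by~\eqref{eq:trunc}. The terms containing $\partial_xf$ total at most
\[
\frac{\mu}{d}\,\EQ|\Piv(B)\setminus\T|\le\frac{CM\mu}{d}.
\]
In the remaining terms, we average first over $\I$, using~\eqref{eq:miss2}. By Lemma~\ref{lem:fourth} and~\eqref{eq:N}, they total at most
\[
\frac{d^3(2e^2)^d}{\lambda}\sum_{T,b}m(T,b)\sum_{x\notin T}\E\frac{(\partial_xP_{T,b})^4}{X[\partial_xP_{T,b}]}\le\frac{d^4(38e^2)^dN}{\lambda}\le\frac\mu d.
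\]
Substituting these bounds into~\eqref{eq:var} proves (c).
\end{proof}

\subsection{The size of the local part}

A typical $\Omega$ may contain $C^d$ supports, each of size about $t$. We need to know that they almost coincide, even after a further $\mu_p$-random set is added to $\Omega$. We return to the process of Section~\ref{sec:formula}, and take $\I$ independent of it.

\begin{lemma}\label{lem:size}
$\Q\big[|Z(\Omega_{p_4})|>t+C^d\big]\le CM/d$.
\end{lemma}

\begin{proof}
Write $\Omega^*=\Omega_{p_5}$ and $a^*_x=a_{p_5,x}(\Omega^*)$. Let
\[
\mathbf K=\{x\in\Piv(B):a^*_x\ge1/2\}\subset B.
\]
Then $\EQ|\Piv(B)\setminus\mathbf K|\le2V(p_5)$. So $\EQ\big||\mathbf K|-t\big|\le CM$, by Lemma~\ref{lem:core}(d). A bit of mean $a\ge1/2$ has entropy at most $2(1-a)\ln\frac1{1-a}$. By subadditivity, the conditional entropy of $\mathbf K$ given $\Omega^*$, under $\Q$, is at most $2L(p_5)\le CM$.

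For $\Omega^*\in\F$, let $\mathcal K(\Omega^*)$ consist of the sets $K$ with $\big||K|-t\big|\le d$ and $\Q[\mathbf K=K\mid\Omega^*]\ge e^{-d}$. For other $\Omega^*$ let it be empty. Then $|\mathcal K(\Omega^*)|\le e^d$, and Markov's inequality gives
\[
\Q[\mathbf K\notin\mathcal K(\Omega^*)]\le CM/d.
\]

Fix a set $U$ with $|U|\le t+2d$. Under the unconditioned law, given $\Omega^*$, the $\xi_x$ with $x\in\Omega^*$ are independent and uniform in $[0,p_5]$. So for $K\in\mathcal K(\Omega^*)$,
\[
\Pr[K\subset B,\ U\subset\Omega_{p_4}\mid\Omega^*]=1_{\{U\subset\Omega^*\}}\,(p/p_5)^{|K|}\,(p_4/p_5)^{|U\setminus K|}.
\]
We have $|K|\ge|U|-3d$ and $\Pr[U\subset\Omega^*]=p_5^{|U|}$. By~\eqref{eq:pj}, $p_5/p\le5$ and $j(p_4/p_5)^j\le C$ for all $j\ge0$. Therefore
\[
\E\sum_{K\in\mathcal K(\Omega^*)}1_{\{K\subset B,\ U\subset\Omega_{p_4}\}}\,|U\setminus K|\le C^dp^{|U|}.
\]
Sum this over the supports $U$ of the items in $\I$, apply Proposition~\ref{prop:local}(a), and divide by $\mu$. We obtain
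\[
\EQ\big[1_{\{\mathbf K\in\mathcal K(\Omega^*)\}}\,|Z(\Omega_{p_4})\setminus\mathbf K|\big]\le C^d.
\]
By Markov's inequality, $|Z(\Omega_{p_4})|\le t+d+dC^d$ with $\Q$-probability at least $1-CM/d$. Enlarging $C$ completes the proof.
\end{proof}

\subsection{Proof of Theorems~\ref{thm:main} and~\ref{thm:cover}}

We now realise $(\Omega,B)$ in a different way. Let $B,B'\sim\mu_p$ and $W\sim\mu_\rho$ be independent of each other and of $\I$, where $(1-p)^2(1-\rho)=1-s$. Then $0\le\rho\le p$. With $\Omega=B\cup B'\cup W$, the pair $(\Omega,B)$ has the same law as before. Take $d=\lceil C_2M/\epsilon\rceil$, where $C_2=C_2(\eta)$ is sufficiently large.

\subsubsection*{The size of the generators}
For fixed $\I,B',W$, define
\[
J(B)=Z(B\cup B'\cup W),\qquad h(B)=f\big((B\cap J(B))\cup(B'\setminus J(B))\big).
\]
The map $J$ preserves inclusion. If $y\in B\setminus J(B)$, then no support inside $\Omega$ contains $y$. Hence $J(B-y)=J(B)$ and $h(B-y)=h(B)$, so Lemma~\ref{lem:shift} applies.

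Given $\I$ and $\Omega$, the elements of $[n]$ behave independently, and $B$ and $B'$ play symmetric roles. So given $\I$, $\Omega$ and $B\cap Z(\Omega)$, the variables $f(B)$ and $h(B)$ have the same law. By Proposition~\ref{prop:local}(c),
\[
\Pr[f(B)\ne h(B)]\le2\,\E|f(B)-\bar f|\le CM\mu/d.
\]
Take an independent $R\sim\mu_p$, and let $g_R$ be given by Lemma~\ref{lem:shift}. Let $w_0=C^d$ be as in Lemma~\ref{lem:size}. Let $\G$ be generated by the sets $S$ with $g_R(S)=1$ and $|S|\le t+w_0$.

By Lemma~\ref{lem:shift}(b), if $g_R(B)=1$ and $|Z(\Omega\cup R)|\le t+w_0$, then $B\in\G$. So if $B\in\F\Delta\G$, then either $g_R(B)\ne f(B)$, or else $B\in\F$ and $|Z(\Omega\cup R)|>t+w_0$. The pair $(B,\Omega\cup R)$ has the law of $(\Omega_p,\Omega_{s'})$ for some $s'\le p_4$. Lemmas~\ref{lem:shift}(a) and~\ref{lem:size} now give
\[
\E\,\mu_p(\F\Delta\G)\le CM\mu/d\le\epsilon\mu/2.
\]
Fix an outcome of $\I,B',W,R$ for which $\mu_p(\F\Delta\G)\le\epsilon\mu/2$.

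\subsubsection*{The number of generators}
List the generators of $\G$ as $S_1,S_2,\ldots$. Let $\beta_j(q)$ be the $\mu_q$-probability that a set contains none of $S_1,\ldots,S_{j-1}$, given that it contains $S_j$. Then
\[
\mu_q(\G)=\sum_jq^{|S_j|}\beta_j(q).
\]
Each $\beta_j(q)$ is the $\mu_q$-measure of a family closed under taking subsets. The union of two independent $\mu_{p/2}$-random sets has density at most $p$, and if it lies in such a family then so do both sets. Hence $\beta_j(p)\le\beta_j(p/2)^2$.

Write $\mu_p(\G)=p^{t'}$. Since $\mu_p(\G)\le2\mu$, we have $t'\ge t-1/\eta$. By~\eqref{eq:russo}, $\mu_{p/2}(\G)\le(p/2)^{t'}$. Thus, with $N_0=2^{w_0+1+1/\eta}$,
\[
\sum_jp^{|S_j|}\sqrt{\beta_j(p)}\le2^{t+w_0}\mu_{p/2}(\G)\le N_0\mu.
\]
Discard every $S_j$ with $\sqrt{\beta_j(p)}<\epsilon/(2N_0)$. A member of $\G$ is lost only if the first generator it contains is discarded. So the measure lost is at most $\epsilon\mu/2$.

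Each remaining generator contributes at least $p^{t+w_0}\epsilon/(2N_0)$ to the last sum. Hence at most $2N_0^2p^{-w_0}/\epsilon$ generators remain. This is at most $(2/p)^w$ for a suitable $w=\exp(CM/\epsilon)\ge w_0$, which proves Theorem~\ref{thm:main}.\qed

\subsubsection*{The covering theorem}
Put $W'=B'\cup W$. This set is independent of $B$ and has density at most $2p$. Let $\h$ consist of all sets $b\cup A'$ such that
\[
(T,b,A)\in\I,\qquad A'\subset A,\qquad(T\setminus b)\cup(A\setminus A')\subset W'.
\]
These sets have size at most $t+2d$. Each item has at most $2^d$ choices of $A'$, and each choice requires at most $2d$ elements to lie in $W'$. So by Proposition~\ref{prop:local}(a),
\[
\E\sum_{U\in\h}p^{|U|}\le8^d\,\E\sum_{(T,b,A)\in\I}p^{|T|+|A|}\le C^d\mu.
\]
Suppose that $(\T,B\cap\T,A)\in\I$ with $A\subset\Omega$, and that $|\T\setminus\Piv(B)|\le d$. Then $U=B\cap(\T\cup A)$ belongs to $\h$, and $|U\setminus\Piv(B)|\le2d$. By Proposition~\ref{prop:local}(b) and Lemma~\ref{lem:core}(a), this supposition fails with $\Q$-probability at most $CM/d\le\epsilon/3$.

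By Markov's inequality, for some outcome of $(\I,W')$, both $\sum_{U\in\h}p^{|U|}$ and the measure of the members of $\F$ containing no suitable $U$ are at most three times their means. This proves Theorem~\ref{thm:cover}.\qed

\section{Stability for EKR-type problems}\label{sec:EKR}

As in~\cite{EKL}, we use Russo's lemma to find biases at which the excess is small. To return to the original bias we use the formula of Section~\ref{sec:formula}.

\begin{proof}[Proof of Theorem~\ref{thm:EKR}]
Put $t(q)=\log_q\mu_q(\F)$. By~\eqref{eq:russo} and the hypotheses, for $q\in[p,p_0]$,
\begin{equation}\label{eq:tq}
t\le t(q)\le t(p)\le t+\frac{\ln(1/\delta)}{\ln(1/p)}\le t+\frac{\ln(1/\delta)}{\eta}.
\end{equation}
Integrating~\eqref{eq:russo} gives
\begin{equation}\label{eq:int}
\int_p^{p_0}\exc_q(\F)\,\frac{dq}{q}\le\big(t(p)-t(p_0)\big)\ln\frac1p\le\ln\frac1\delta.
\end{equation}

\medskip\noindent(1) Let $M=1+\ln(1/\delta)/\gamma$, and let $E$ be the set of $q\in[p,p_0]$ with $\exc_q(\F)>M$. By~\eqref{eq:int}, $\int_Edq/q\le\gamma$. For $q\notin E$, apply Theorem~\ref{thm:main} at bias $q$. It gives at most $(2/q)^w\le q^{-Cw}$ generators, each of size at most $t(q)+w$. Each generator $U$ satisfies $q^{|U|}\le2\mu_q(\F)$, so $|U|\ge t(q)-1/\eta$. The assertion follows from~\eqref{eq:tq}.

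\medskip\noindent(2) By~\eqref{eq:int}, some $q\in[p,p_0]$ has $\exc_q(\F)\le M:=1+\ln(1/\delta)/\ln(1+\eta)$. Apply Theorem~\ref{thm:cover} at bias $q$, with error $\epsilon'=(\delta/2)^{1/\epsilon}$, and put $r_0=CM/\epsilon'$. The family $\h$ so obtained consists of sets of size at most $t(q)+r_0$, and $\sum_{U\in\h}q^{|U|}\le e^{r_0}q^{t(q)}$. It follows that $|\h|\le(e/q)^{r_0}\le p^{-Cr_0}$, and that every $U\in\h$ has size at least $t(q)-r_0/\eta$.

Call $\Omega\in\F$ \emph{bad} if no $U\in\h$ has $|U\setminus\Piv(\Omega)|\le r_0$. Let $\nu$ be $\mu_q$ conditioned on $\F$, so that $\nu(\text{bad})\le\epsilon'$. In the notation of Section~\ref{sec:formula}, let $\tilde\nu$ be the law of $\Omega_q$ given that $B=\Omega_p\in\F$. Its density with respect to $\nu$ is $u_q\,\mu_q(\F)/\mu_p(\F)$.

By~\eqref{eq:entropy} and the monotonicity of $L$, the quantity $\EQ\ln u_s(\Omega_s)$ is a convex function of $\ln s$. It equals $0$ at $s=p$ and $t(p)\ln p$ at $s=1$. So at $s=q$ it is at most $t(p)\ln(p/q)$. The relative entropy of $\tilde\nu$ with respect to $\nu$ is therefore at most
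\[
t(p)\ln\frac pq+t(q)\ln q-t(p)\ln p=\big(t(p)-t(q)\big)\ln\frac1q\le\ln\frac1\delta.
\]
Relative entropy does not increase when we pass to the indicator of an event. This gives $\tilde\nu(\text{bad})\ln(1/\epsilon')\le\ln(1/\delta)+\ln2$, that is, $\tilde\nu(\text{bad})\le\epsilon$.

Finally, if $B\in\F$ and $B\subset\Omega_q$, then $\Piv(\Omega_q)\subset B$. So whenever $\Omega_q$ is not bad, some $U\in\h$ has $|U\setminus B|\le r_0$. Together with~\eqref{eq:tq}, this proves (2).
\end{proof}

\section{A comparison with some prior results}\label{sec:compare}

\subsection{The uniform measure}
For $p=1/2$ and $M\ge1$, Theorem~\ref{thm:main} gives Theorem~\ref{thm:KL} for increasing families, with the same bound. Theorem~\ref{thm:KL} has the advantage of applying to arbitrary families. One can simulate the bias $p=2^{-j}$ by replacing each coordinate with the AND of $j$ unbiased ones, but this multiplies the excess by $j$. In place of $\exp(O(M/\epsilon))$, that route leads to $p^{-O(M/\epsilon)}$.

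\subsection{Bounded total influence}
Theorem~\ref{thm:FM} follows from Theorem~\ref{thm:main}. If $\mu=\mu_p(\F)>\epsilon$, apply the latter with $M=K/\mu$ and error $\epsilon/\mu$, and note that $t\le K/\mu$ by~\eqref{eq:iso}. If $\mu\le\epsilon$, take $\G$ empty. In the same way, Theorem~\ref{thm:cover} contains the increasing case of the theorem of~\cite{KLLM} quoted in the introduction. In both cases the gain is that $t+M$ is replaced by $M$ in the exponent.

This gain cannot be had by removing a fixed core, or one of boundedly many. Let $k$ be large, and let $p$ be so small that $\ell=\lfloor p^{-1/k}\rfloor$ is large. Let $\F$ consist of the sets meeting each of $k$ disjoint blocks of size $\ell$. Then $\mu_p(\F)\le p^{k-1}$ and $|\Piv(B)|\le k$, so the excess is at most $1$. However, a typical member of $\F$ has $k$ pivotal elements, one in each block, and these are spread uniformly over the $\ell^k$ transversals.

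\subsection{Sharpness}
The example of~\cite{KL}, an umvirate intersected with a dual tribes family, works at every bias.

\begin{proposition}\label{prop:sharp}
Let $0<p\le1/2$, and let $k\ge0$ and $m\ge2$ be integers. There is an increasing family $\F$ with
\[
k\le\log_p\mu_p(\F)\le k+2\qquad\text{and}\qquad\exc_p(\F)\le4(1+\ln m),
\]
such that $\mu_p(\F\Delta\G)\ge\mu_p(\F)/4$ for every $\G$ generated by sets of size at most $k+m/2$.
\end{proposition}

\begin{proof}
Let $\ell$ be minimal with $(1-p)^\ell\le1/m$. Then $(1-p)^\ell\ge1/(2m)$ and $p\ell\le1+\ln m$. Take $m$ disjoint blocks of size $\ell$, all disjoint from $[k]$. Let $\F$ consist of the sets that contain $[k]$ and meet every block. Then $p^k/4\le\mu_p(\F)\le p^k$, and the mean number of pivotal elements is
\[
k+\frac{m\ell p(1-p)^{\ell-1}}{1-(1-p)^\ell}\le k+4p\ell.
\]

For each $B\in\F\cap\G$, choose a generator $S\subset B$ of $\G$. If $S$ misses some $x\in[k]$, send $B$ to $B-x\in\G\setminus\F$. This map is injective and does not decrease measure.

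Otherwise, $S$ misses at least $m/2$ blocks. Let $\F_i$ consist of the sets $B$ of this second kind whose generator misses the $i$th block. Deleting that block maps $\F_i$ onto a subfamily of $\G\setminus\F$ of measure at least $(1-p)^\ell\mu_p(\F_i)\ge\mu_p(\F_i)/(2m)$.

The images of these $m+1$ maps are disjoint. Hence $\mu_p(\G\setminus\F)\ge\mu_p(\F\cap\G)/4$, and the result follows.
\end{proof}

Thus for $\epsilon<1/4$, Theorem~\ref{thm:main} requires $w\ge e^{\Omega(M)}$.

\section{Problems for further research}\label{sec:open}

\medskip\noindent\textbf{Families that are not increasing.} For $p\le1/2$, inequality~\eqref{eq:iso} holds for all families. Is every family of bounded excess approximated by a decision list of width $\log_p\mu_p(\F)+O(1)$? For bounded total influence, decision list approximations are obtained in~\cite{FM}. Our formula for the excess relies on monotonicity.

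\medskip\noindent\textbf{Bias close to $1$.} Our constants deteriorate as $p\to1$. After dualising, this is the range relevant to families of small matching number. Proposition~\ref{prop:deficit} remains valid there, and it would be interesting to know what structure follows from a bound on $\exc_p(\F)\ln(1/p)$.

\medskip\noindent\textbf{Families of $k$-element sets.} Is there an analogue of Theorem~\ref{thm:main} for the edge boundary in the Johnson graph, with constants independent of $k$, of $n$ and of the size of the family?

\end{document}
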